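\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
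\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bC}{\mathbf C}
\newcommand{\Van}{\mathrm{Van}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\In}{In}

\title{Optimal Thresholds for Product Expansion\\ of Algebraic-Geometry Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Product expansion is the condition on local codes that controls the distance and soundness of several recent families of quantum codes. Ding and Hsieh proved it for three algebraic-geometry codes over a fixed field, under inequalities between degree, genus and length, and left the case of four codes open.

We prove that \emph{any} $D$ algebraic-geometry codes whose ratios of degree to length are at most $\theta<2^{1-D}$ are product-expanding. The constant depends only on $D$ and $\theta$. The field, the curves, their genera, the evaluation points and the lengths are arbitrary, and the threshold $2^{1-D}$ is optimal for every $D$. Over a fixed field and for $D\le4$, we prove that it suffices for the ratios to sum to less than one, again with no condition on the genus. A new obstruction shows that the constant one cannot be raised. In particular, four copies of the codes of Ding and Hsieh are uniformly product-expanding. The proof thickens the evaluation points by Frobenius, which makes the genus negligible, and then establishes a vanishing theorem on the product of the curves.
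\end{abstract}

\section{Introduction}\label{sec:intro}

Good quantum LDPC codes and good quantum locally testable codes are built by placing small classical codes on an expanding complex~\cite{PK22,DLV24,GJ26,CHLT26}. Their analysis needs one property of the small codes, and a complex of dimension $D$ needs it for $D$ codes at once.

Let $C_j\subseteq\F_q^{E_j}$ be linear codes of lengths $n_j=|E_j|$, for $j\in[D]=\{1,\dots,D\}$. Consider arrays on the grid $\Omega=E_1\times\dots\times E_D$. A \emph{$j$-line} is obtained by fixing every coordinate but the $j$th. A \emph{coded line} in direction $j$ is an array that equals a word of $C_j$ on one $j$-line and is zero elsewhere. Its \emph{cost} is $n_j$. The coded lines span the \emph{sum code}. The tuple $(C_1,\dots,C_D)$ is \emph{$\rho$-product-expanding} if every word $x$ of the sum code is a sum of coded lines of total cost at most $\wt(x)/\rho$.

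We study this property for the evaluation codes
\[
C_j=C_L(E_j,G_j)=\{(u(P))_{P\in E_j}:u\in L(G_j)\}.
\]
Here $X_j$ is a smooth projective geometrically integral curve over $\F_q$, the set $E_j\subseteq X_j(\F_q)$ is nonempty, and $G_j$ is a divisor with support disjoint from $E_j$. We call $\deg G_j/n_j$ the \emph{degree ratio} of $C_j$. Reed--Solomon codes are the case of genus zero.

\subsection{What is known, and the challenge}

Two Reed--Solomon codes expand when their rates sum to less than one, by Polishchuk and Spielman~\cite{PS94}. Garg and Sengupta~\cite{GaSe25} extended this to curves of genera $g_1,g_2$, for codes of equal length $n$ with $4+g_1+g_2+\deg G_1+\deg G_2<(1-\epsilon)n$.

For larger $D$, random codes expand over large fields~\cite{KP25,CRS26}. Gay and Jeronimo~\cite{GJ26} and Chen, Huang, Liu and Tang~\cite{CHLT26} proved expansion at all rates for Reed--Solomon codes on suitably chosen norm-one groups. Their proofs use a different evaluation set in each direction. Some such restriction is needed, because Kalachev~\cite{Kal23} found three identical Reed--Solomon codes of rate $\frac13$ that do not expand.

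The closest work is that of Ding and Hsieh~\cite{DH26}. Their main theorem gives uniform expansion of three copies of the one-point codes of degree ratio $\frac15$ on the Garcia--Stichtenoth tower over $\F_{729}$. More generally, for degree ratio $\theta$ and genus-to-length ratio $\beta$ over a fixed field, they treat three codes in the region
\begin{equation}\label{eq:DH}
2\beta<\theta<\min\{(1-8\beta)/3,\ \tfrac12-7\beta\}.
\end{equation}
They leave open four directions, the size of the genus terms, and whether any upper bound of this kind is necessary. There are two difficulties. Each auxiliary divisor on a curve of genus $g$ costs degree about $g$, and these costs accumulate. Also, their interpolation takes place on curves, while for $D\ge4$ the relevant intersections have higher dimension.

\subsection{The central question and the main results}

\begin{question}\label{q:main}
For which degree ratios is \emph{every} $D$-tuple of evaluation codes product-expanding, with a constant independent of the curves and of the lengths?
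\end{question}

If the field may vary, we find the exact threshold for a common bound on the ratios.

\begin{mainthm}[every number of directions]\label{thm:A}
Let $D\ge2$ and $0<\theta<2^{1-D}$. There is $\rho=\rho(D,\theta)>0$ such that, over every finite field, any $D$ evaluation codes with $\deg G_j\le\theta n_j$ are $\rho$-product-expanding. For $\theta=2^{1-D}$ no such $\rho$ exists.
\end{mainthm}

Over a fixed field the threshold is larger.

\begin{mainthm}[fixed field, at most four directions]\label{thm:B}
Let $2\le D\le4$, and let $\theta_1,\dots,\theta_D>0$ satisfy $\theta_1+\dots+\theta_D<1$. For every prime power $q$ there is $\rho=\rho(q,\theta_1,\dots,\theta_D)>0$ such that any $D$ evaluation codes over $\F_q$ with $\deg G_j\le\theta_jn_j$ are $\rho$-product-expanding. For $D=2$ the constant is independent of $q$.
\end{mainthm}

\begin{mainthm}[the sum condition is needed]\label{thm:C}
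Let $C_j=C_L(E,G_j)$, $j\in[D]$, be codes of length $n\ge D\ge2$ on one curve of genus $g$, with a common evaluation set. Put $m_j=\deg G_j$. If
\[
m_j\ge2g,\qquad \sum_{j\ge3}(m_j+2)<n,\qquad \sum_{j=1}^Dm_j\ge n+2Dg,
\]
then $(C_1,\dots,C_D)$ is not $\rho$-product-expanding for any $\rho>(D-1)/n$. Consequently, whenever $\theta_1+\dots+\theta_D>1$, the conclusion of Theorem~\ref{thm:B} fails over $\F_{\ell^2}$ for all large prime powers $\ell$.
\end{mainthm}

\begin{maincor}[explicit families]\label{cor:D}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item Let $C_i$ be the one-point code of length $N_i=728\cdot27^{i-1}$ and pole order $\lfloor\theta N_i\rfloor$ on the tower over $\F_{729}$. Four copies of $C_i$ expand uniformly in $i$ if $0<\theta<\frac14$, and in particular for the value $\theta=\frac15$ of~\cite{DH26}. Three copies expand uniformly if $0<\theta<\frac13$, and do not if $\frac{16}{39}<\theta<1$.
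\item For every $D\ge2$ and every prime power $\ell>2^D+1$, there is an explicit family of one-point codes over $\F_{\ell^2}$ with constant rate, linear distance and linear dual distance, such that $D$ copies of each code expand uniformly. For $D=3$ such a family exists over every non-prime field of order at least $64$.
\end{enumerate}
\end{maincor}

For comparison, \eqref{eq:DH} covers $\frac1{13}<\theta<\frac3{13}$ on the tower in (a), and non-prime fields of order at least $512$ in (b).

\paragraph{Scope.}
Over a fixed field one would like the condition $\sum\theta_j<1$ to suffice for every $D$. We prove this only for $D\le4$. For $D\ge5$ the fixed-field threshold is left between $2^{1-D}$ and essentially $1/D$. The constants $\rho$ are not optimised, and the sharp filling estimate of~\cite{DH26} is not addressed. We make no claim about expansion of the dual codes.

\subsection{Technical overview}

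\emph{Thick points.} If $Q$ is a power of $q$, then $u\mapsto u^Q$ embeds $C_j$ in a code of jets of order $Q$. All degrees are multiplied by $Q$, but the genus is not. Letting $Q$ grow therefore removes the genus, together with the cost of any fixed auxiliary divisor. Expansion becomes the vanishing of $H^1$ for a sheaf of differentials with restricted poles along a sparse union of coordinate flats.

\emph{Localisation.} We prove this vanishing on every subvariety $V$ of the product, by induction. If $V$ meets the flats rarely compared with its degree, a section of small degree cuts it down. The remaining subvarieties, which we call rich, satisfy an equation in the fixed coordinates of each flat.

\emph{Lowering the poles.} These equations account for all polar parts of total order below $Q$. On the other hand, every obstruction is represented by a polar part of total order about $2^{D-1}\theta Q$, because the order at most doubles with each added direction. Theorem~\ref{thm:A} follows.

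\emph{The fixed field.} Over $\F_q$ we intersect a hypersurface with its pullback under Frobenius in one coordinate. This shows that no hypersurface in three or more coordinates is rich. For $D\le4$ only curves and surfaces remain, and they can be treated directly.

\subsection{Status of the argument and external inputs}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use only standard algebraic geometry~\cite{Har77,Ful98}. The examples use the towers of~\cite{GS95,BBGS15}.

Several ideas come from earlier work. Closed sets, inner generation and the subcode argument are due to Kalachev and Panteleev~\cite{KP25}. Interpolation on unions of flats is the method of~\cite{GJ26,CHLT26}, and the description of parity checks as sections on the product follows~\cite{DH26}. Frobenius powers of ideals are used to separate points by Musta\c{t}\u{a} and Schwede~\cite{MS14}. Lemma~\ref{lem:division} is a cohomological form of the partial fractions of Leinartas~\cite{Lei78}. Intersecting with a Frobenius twist goes back to the point counts of Weil and of Stepanov and Bombieri~\cite{Bom74}, and is used for product expansion in~\cite{GJ26}. Proposition~\ref{prop:additive} is the additive witness of~\cite{DH26} in more variables.

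\paragraph{Organisation.}
Section~\ref{sec:sum} treats closed sets and the two obstructions. Section~\ref{sec:geometry} reduces expansion to a vanishing statement, and Section~\ref{sec:local} reduces that statement to rich subvarieties. Sections~\ref{sec:all} and~\ref{sec:fixed} prove it in the two regimes. Section~\ref{sec:proof} assembles the results.

\section{Sum codes, closed sets and two obstructions}\label{sec:sum}

\subsection{Inner generation}

We need codes whose symbols are vectors. Give each $P\in E_j$ a finite-dimensional space $A_{j,P}$, put $A_j=\bigoplus_PA_{j,P}$, and let $\bC_j\subseteq A_j$ be a subspace. An element of $\bigotimes_jA_j$ has a support in $\Omega$, and coded lines and the sum code are defined as before.

For $M\subseteq\Omega$ let $\In(M)$ be the span of the coded lines on lines contained in $M$. The set $M$ is \emph{inner-generated} if every word of the sum code supported on $M$ lies in $\In(M)$. By linear duality, this holds exactly when every dual array on $M$ that annihilates $\In(M)$ is the restriction of an element of $\bigotimes_j\bC_j^\perp$.

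The set $M$ is \emph{$\epsilon$-closed} if, for all $j$, each $j$-line not contained in $M$ has at most $\epsilon n_j$ points in $M$. Call a tuple \emph{$\epsilon$-inner} if, for each nonempty subtuple, all $\epsilon$-closed sets are inner-generated. The next lemma is essentially from~\cite{KP25}. We prove it in the form we need.

\begin{lemma}\label{lem:inner}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item An $\epsilon$-inner tuple is $\rho$-product-expanding with $\rho^{-1}=D(1+2^D/\epsilon)^D$.
\item An $\epsilon$-inner tuple remains so when its codes are replaced by subcodes.
\item If a tuple is $\rho$-product-expanding and $\epsilon<\rho$, then every $\epsilon$-closed set is inner-generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x$ be in the sum code and put $\eta=\epsilon/2^D$. Say that $J\subseteq[D]$ is a witness for $z\in\Omega$ if the support of $x$ has density at least $\eta^{|J|}$ in the subgrid through $z$ with free coordinates $J$. Let $M$ be the set of points that have a witness. It contains the support of $x$, and $|M|\le(1+1/\eta)^D\wt(x)$.

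If a $j$-line has more than $\epsilon n_j$ points in $M$, then some $J$ is a witness for more than $\eta n_j$ of them. Hence $J\cup\{j\}$ is a witness for the whole line. So $M$ is $\epsilon$-closed and $x\in\In(M)$. The lines inside $M$ have total cost at most $D|M|$.

(b) It suffices to replace $\bC_1$ by a subcode $\bC_1'$ and to treat the full tuple. Let $M$ be $\epsilon$-closed, and let $x$ be a word of the new sum code supported on $M$. Write $x=\sum a_j$, where $a_j$ is a sum of old coded $j$-lines inside $M$. The positions of the $1$-lines inside $M$ form an $\epsilon$-closed set $M_1\subseteq\prod_{j\ge2}E_j$.

Let $\pi$ be a projection of $A_1$ onto $\bC_1'$, acting on the first factor. The arrays $(1-\pi)x$ and $(1-\pi)a_j$ for $j\ge2$ lie in the tensor product of $A_1$ with the sum code of $(\bC_2,\dots,\bC_D)$. Hence so does $(1-\pi)a_1$. This array is supported on $E_1\times M_1$, so it lies in $A_1\otimes\In(M_1)$. Thus $x=\pi a_1+(1-\pi)a_1+\sum_{j\ge2}a_j$ is a sum of new coded lines inside $M$.

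(c) Suppose that $x$ is in the sum code, is supported on $M$, and is not in $\In(M)$. In the coset $x+\In(M)$ choose a word whose cheapest decomposition has the least cost $c>0$. That decomposition uses no line inside $M$. The word therefore has weight at most $\epsilon c<\rho c$, a contradiction.
\end{proof}

\subsection{The additive obstruction}

\begin{proposition}\label{prop:additive}
Let $q=2^s$ with $s\ge D-1\ge1$. Then $D$ copies of the code of polynomials of degree less than $2^{1-D}q$ on $\F_q$ are not $\rho$-product-expanding for any $\rho>1/q$.
\end{proposition}

\begin{proof}
The indicator of $z_1+\dots+z_D=0$ equals $1+\prod_{i<s}(z_1^{2^i}+\dots+z_D^{2^i})$. In each term of the expanded product, some variable is chosen from none of the last $D-1$ factors. Its exponent is less than $2^{s-D+1}$, so the indicator lies in the sum code. Every line contains just one of its nonzero entries. Any decomposition thus costs at least $q$ times the weight.
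\end{proof}

\subsection{The diagonal obstruction}

\begin{proposition}\label{prop:diagonal}
Under the hypotheses of Theorem~\ref{thm:C}, the set $M\subseteq E^D$ of points with two equal coordinates is not inner-generated.
\end{proposition}

\begin{proof}
Call the curve $X$. The dual of $C_j$ consists of the residue vectors of $H^0(\omega_X(E-G_j))$. The residues determine the differential, since $m_j>2g-2$~\cite[Section~2.2]{Sti09}. So the parity checks of the sum code are the sections of $\mathcal L=\boxtimes_j\,\omega_X(E-G_j)$ on $X^D$.

Fix $P\in E$, and choose disjoint sets $E^{(j)}\subseteq E\setminus\{P\}$ of sizes $m_j+2$ for $j\ge3$. The bundle $\omega_X(E^{(j)}-G_j)$ has degree $2g$, so it has a section $\omega_j$ that is nonzero at $P$. As a section of $\omega_X(E-G_j)$, the differential $\omega_j$ has a simple zero at $P$.

Let $\varphi$ be the array that equals $\prod_{j\ge3}\operatorname{Res}_{z_j}\omega_j$ when $z_1=z_2=P$, and is zero elsewhere. On its support, $z_1=z_2$ is the only equality between coordinates. Hence a line inside $M$ that meets the support has direction $j\ge3$, and $\varphi$ annihilates $\In(M)$.

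If $M$ were inner-generated, some $\sigma\in H^0(\mathcal L)$ would agree with $\varphi$ on $M$. Then $\sigma$ equals $\bigotimes_{j\ge3}\omega_j$ on $\{z_1=z_2=P\}$, and vanishes on every other subvariety $\{z_i=z_j=P'\}$ with $P'\in E$. In local coordinates at $(P',\dots,P')$, the ideal $\bigcap_{i<j}(x_i,x_j)$ is generated by the squarefree monomials of degree $D-1$. The section $\sigma$ lies in this ideal if $P'\ne P$. If $P'=P$, it is congruent modulo this ideal to a unit times $x_3\cdots x_D$.

So $\sigma$ is nonzero on the main diagonal and has at least $(D-1)n-1$ zeros there, counted with multiplicity. But $\mathcal L$ has degree $D(n+2g-2)-\sum m_j\le(D-1)n-2D$ on the diagonal. This is a contradiction.
\end{proof}

\section{The geometry of the product}\label{sec:geometry}

From now on we work over an algebraic closure $K$ of $\F_q$. This does not affect inner generation, which is an equality between subspaces defined over $\F_q$.

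Put $Y=\prod_jX_j$. For $S\subseteq[D]$ write $X^S$ and $E^S$ for the partial products. We also write $E_j$ for the reduced divisor on $X_j$ and for its pullbacks. On any partial product, $E=\sum_jE_j$ is ample, and $tE$ means $\sum_jt_jE_j$ for an integer vector $t$. A \emph{box bundle} is a line bundle $N=\boxtimes_jN_j$. A sheaf is \emph{acyclic} if its higher cohomology vanishes. By the K\"unneth formula, a box bundle with all $\deg N_j>2g(X_j)-2$ is acyclic.

\subsection{Flats and polar sheaves}

A \emph{flat of type $S\neq\varnothing$} is a subvariety $\Phi=\{z_S\}\times X^{[D]\setminus S}$ with $z_S\in E^S$. For a family $\cT$ of flats, let $T_S\subseteq E^S$ index its members of type $S$.

\begin{definition}
A family $\cT$ is \emph{$\epsilon$-sparse} if, for all $j$, each $j$-line of $\Omega$ has at most $\epsilon n_j$ points that lie on members whose type contains $j$.
\end{definition}

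In that case $T_S$ has at most $\epsilon n_j$ points on each $j$-line of $E^S$, and so $|T_S|\le\epsilon\prod_{j\in S}n_j$. Sparsity survives passing to a subfamily and adding all nonempty intersections of members. It also survives taking \emph{traces} on a flat, by which we mean the intersections with those members that meet the flat without containing it.

Let $t$ have positive entries. At a closed point $z\in Y$ choose local parameters $x_j$ on the factors. The completed stalk of $\OO(tE)$ has a topological basis of monomials $x^{-\beta}$, where $\beta_j\le t_j$ if $z_j\in E_j$ and $\beta_j\le0$ otherwise. Such a monomial is \emph{polar along} a flat $\Phi$ of type $S$ if $z\in\Phi$ and $\beta_j\ge1$ for all $j\in S$. We write $|\beta|=\sum_j\beta_j$.

A \emph{profile} $\Lambda$ assigns to each $\Phi\in\cT$ of type $S$ a downward closed set $\Lambda_\Phi\subseteq\Z_{\ge1}^S$. Define
\[
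\cJ_t(\cT)\ \subseteq\ \cH_t(\cT,\Lambda)\ \subseteq\ \OO(tE)
\]
as follows. The sheaf $\cH_t$ is spanned by the monomials with $\beta_S\in\Lambda_\Phi$ for every $\Phi\in\cT$ along which they are polar. The sheaf $\cJ_t$ is spanned by the monomials that are polar along no member, which is the case of the empty profile. Both are finite sums and intersections of line bundles, so they are coherent and do not depend on the parameters. Adding intersections to $\cT$ does not change $\cJ_t$. Put
\[
\cQ_t=\OO(tE)/\cJ_t,\qquad \cF_t=\cH_t/\cJ_t\subseteq\cQ_t .
\]

\subsection{The vanishing criterion}

The \emph{scale} of $t$ is $\tau=\min_jt_j$, and $t$ is \emph{balanced} if its entries differ by at most one. For a vector $\theta$, a box bundle $N$ has \emph{level $\theta$} if $\deg N_j\ge-\theta_j\tau n_j$ for all $j$. A scalar used as a level, or added to one, applies to every entry.

We work in one of two regimes. In the \emph{general regime}, the finite field is arbitrary and $t$ is any balanced vector. In the \emph{$\F_q$ regime}, the field is fixed and $t=(Q,\dots,Q)$ with $Q$ a power of $q$.

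\begin{definition}
The statement $\Van(\theta)$ holds in a regime if there is $\epsilon>0$ with the following property. For all curves, evaluation sets and $\epsilon$-sparse $\cT$ in that regime, and all sufficiently large $\tau$, the sheaf $\cJ_t(\cT)\otimes N$ is acyclic for every $N$ of level $\theta$.
\end{definition}

Throughout, the meaning of ``large $\tau$'' may depend on the curves and on any fixed auxiliary object. The number $\epsilon$ never does. A fixed twist of $N$ changes its level by $O(1/\tau)$.

\begin{proposition}\label{prop:criterion}
Let $0<\theta_j<\theta_j'$, and suppose that $\Van(\theta'_J)$ holds for every nonempty $J\subseteq[D]$, with constant $\epsilon$. Then all evaluation codes in that regime with $\deg G_j\le\theta_jn_j$ form an $(\epsilon/2^D)$-inner tuple.
\end{proposition}

\begin{proof}
If $\deg G_j<0$, then $C_j=0$, and by Lemma~\ref{lem:inner}(b) we may replace $G_j$ by $0$. Choose an effective divisor $Z_j$ of degree $2g(X_j)$ disjoint from $E_j$. For a large power $Q$ of $q$, put $t=(Q,\dots,Q)$ and
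\[
N_j=\omega_{X_j}(-QG_j-Z_j),\qquad A_{j,P}=\OO_{X_j,P}/\fm_P^Q .
\]
Then $N$ has level $\theta'$, and $\deg N_j<0$. Let $\bC_j$ be the image of $L(QG_j+Z_j)$ in $A_j$. Residues identify the dual of $A_j$ with $N_j(QE_j)/N_j$. By Serre duality, $\bC_j^\perp$ is the image of $H^0(N_j(QE_j))$, and this space injects because $H^0(N_j)=0$.

We show that $(\bC_j)$ is $(\epsilon/2^D)$-inner. Subtuples are handled in the same way, so consider the full tuple and an $(\epsilon/2^D)$-closed set $M\ne\Omega$. Let $\cT$ consist of the maximal flats whose grid points all lie in $M$.

Fix a type $S\ni j$. Suppose that more than $\epsilon n_j/2^D$ members of type $S$ meet one $j$-line. By closedness, the subgrid obtained from them by freeing coordinate $j$ lies in $M$. This contradicts maximality, or $M\neq\Omega$ if $S=\{j\}$. Summing over $S$ shows that $\cT$ is $\epsilon$-sparse.

Let $\varphi$ be a dual array on $M$ that annihilates $\In(M)$. On $\Phi\in\cT$ of type $S$, it lies in
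\[
\bigotimes_{j\in S}A_{j,z_j}^*\otimes\bigotimes_{j\notin S}\bC_j^\perp
=H^0\bigl((\OO(tE)/\cJ_t(\{\Phi\}))\otimes N\bigr).
\]
These sections agree on the intersections of members, because a section on a flat is determined by its polar parts at the grid points. They therefore glue to a section of $\cQ_t\otimes N$; the gluing can be checked one monomial at a time. Since $H^1(\cJ_t\otimes N)=0$, this section lifts to $H^0(\OO(tE)\otimes N)=\bigotimes_j\bC_j^\perp$. So $M$ is inner-generated.

Finally, let $\iota:K^{E_j}\to A_j$ be the inclusion of constants. For $u\in L(G_j)$ defined over $\F_q$, we have $u^Q\equiv u(P)$ modulo $\fm_P^Q$. Hence $\iota(C_j\otimes K)\subseteq\bC_j$, and these subcodes are $(\epsilon/2^D)$-inner by Lemma~\ref{lem:inner}(b). Reduction modulo the ideals $\fm_P$ is a left inverse of $\iota$ that does not enlarge supports. It carries their decompositions to decompositions for the codes $C_j$.
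\end{proof}

\subsection{Two filtrations}

\begin{lemma}[Filtration by flats]\label{lem:flats}
Let $\cT$ be closed under nonempty intersections, and list it as $\Phi_1,\Phi_2,\dots$ in order of nonincreasing dimension. Put
\[
\cF_t^{\,r}=\bigl(\cH_t\cap\cJ_t(\{\Phi_{r+1},\Phi_{r+2},\dots\})\bigr)/\cJ_t(\cT).
\]
If $\Phi=\Phi_r$ has type $S$ and $J=[D]\setminus S$, then
\[
\cF_t^{\,r}/\cF_t^{\,r-1}\cong\cN\boxtimes\cJ_{t_J}(\partial\Phi).
\]
Here $\partial\Phi$ is the family of members strictly inside $\Phi$, viewed in $X^J$. The sheaf $\cN$ is supported at $z_S$. It has as a basis the monomials $x_S^{-\beta}$ with $1\le\beta_j\le t_j$ that satisfy the conditions $\Lambda_\Psi$ for all members $\Psi\supseteq\Phi$.

In particular, suppose that $\Van(\theta_J)$ holds for all nonempty proper $J$. Then for sparse enough $\cT$ and large $\tau$, all the sheaves $\cF_t^{\,r}\otimes N$ are acyclic at level $\theta$, for every profile.
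\end{lemma}

\begin{proof}
A monomial that is polar along two members is polar along their intersection. So the quotient is spanned by the monomials of $\cH_t$ for which $\Phi$ is the smallest member along which they are polar. Such a monomial is polar along exactly the members containing $\Phi$, and their conditions involve only $\beta_S$. Being polar along no smaller member is the definition of $\cJ_{t_J}(\partial\Phi)$. The last assertion follows because $\partial\Phi$ is sparse and $J$ is proper.
\end{proof}

\begin{lemma}[Filtration by hyperplanes]\label{lem:slices}
Let $t'$ be $t$ with its $j$th entry deleted, and let $e_j$ be the $j$th unit vector. The quotient $\cH_t/\cH_{t-e_j}$ is a direct sum over $P\in E_j$ of sheaves on the hyperplanes $H_P=\{z_j=P\}$. Each summand is zero or has the form $\cH_{t'}(\cT_P,\Lambda^P)$, where $\cT_P$ is the family of traces on $H_P$.

If $\Lambda$ is empty, so is $\Lambda^P$. If $\Lambda$ allows all $\beta$ with $|\beta|\le s$, then $\Lambda^P$ allows all $\beta$ with $|\beta|\le s-t_j$.
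\end{lemma}

\begin{proof}
The quotient is spanned by the monomials with $\beta_j=t_j$. A member whose type omits $j$ imposes the same condition on its trace. A member whose type contains $j$ imposes the condition $(\beta',t_j)\in\Lambda_\Phi$ on its trace. If $H_P$ is itself a member, it excludes either all of these monomials or none. When two members have the same trace, we intersect their conditions.
\end{proof}

\section{Localisation and division}\label{sec:local}

In this section we fix a regime, a vector $\theta$ with positive entries, and $\kappa>0$ with $\theta_j+3\kappa<1$. We assume that
\begin{equation}\label{eq:hyp}
\Van((\theta+3\kappa)_J)\ \text{ holds for every nonempty proper }J\subset[D].
\end{equation}
All families are sparse enough for these statements, and $\tau$ is large. For a fixed coherent sheaf $\cG$ on $Y$ put
\[
W_\cT(\cG;N)=\HH^1\bigl(Y,\ \cG\Lot\cJ_t(\cT)\otimes N\bigr).
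\]

At level $\theta+3\kappa$, the sheaves $\OO(tE)\otimes N$ and $\cF_t\otimes N$ are acyclic, the second by Lemma~\ref{lem:flats}. This includes $\cQ_t\otimes N$, so $H^i(\cJ_t\otimes N)=0$ for $i\ge2$. Now resolve $\cG$ by sums of bundles $\OO(-cE)$. Only finitely many terms affect hypercohomology in positive degrees. At level $\theta+2\kappa$ we therefore obtain
\begin{equation}\label{eq:exact}
\HH^{\ge1}(\cG\Lot\cF_t\otimes N)=0,\qquad \HH^{\ge2}(\cG\Lot\cJ_t\otimes N)=0 .
\end{equation}
In particular, $W_\cT(-;N)$ is right exact. Also $W_\varnothing=0$, by the same resolution.

\subsection{Rich subvarieties}

Subvarieties are closed, reduced and irreducible. For a subvariety $V\subseteq Y$, let $V_S$ be its image in $X^S$. Fix a positive rational number $\delta\le\kappa/(2D+2^{D+1})$.

\begin{definition}
The subvariety $V$ is \emph{rich} for $\cT$ if, for every type $S$ occurring in $\cT$,
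\begin{equation}\label{eq:rich}
\sum_{z\in T_S}\mult_zV_S\ \ge\ (\delta/D)^{d}\,(E^d\cdot V_S),\qquad d=\dim V_S .
\end{equation}
\end{definition}

The top self-intersection of $E$ on $X^S$ is $|S|!\prod_{j\in S}n_j$. Hence
\begin{equation}\label{eq:proper}
\text{if $V$ is rich and $\epsilon<(\delta/D)^D$, then $V_S\ne X^S$ for every type $S$.}
\end{equation}

\begin{proposition}[Localisation]\label{prop:local}
Suppose that there is $\epsilon>0$ such that $W_\cT(\OO_V;N)=0$ at level $\theta+\kappa$ whenever $\cT$ is nonempty and $\epsilon$-sparse, $V$ is rich for $\cT$, and $\tau$ is large. Then $\Van(\theta)$ holds.
\end{proposition}

\begin{proof}
For a pair $(V,\cT)$ let $c$ be $\dim V$ plus the number of types in $\cT$. We show by induction on $c$ that $W_\cT(\OO_V;N)=0$ at level $\lambda=\theta+\kappa-2\delta c$. Since $c\le D+2^D$, the case $V=Y$ proves the proposition. We may assume that \eqref{eq:rich} fails for some type $S$.

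\emph{An auxiliary section.} Let $\nu$ be large, with $\delta\nu$ an integer, and put $A=\OO(\delta\nu E)$ on $X^S$. To leading order in $\nu$, the bundle $A$ has $(\delta\nu)^d(E^d\cdot V_S)/d!$ independent sections on $V_S$. Vanishing to order $D\nu$ at the points of $T_S$ imposes, to leading order, $(D\nu)^d\sum_z\mult_zV_S/d!$ conditions. So some nonzero section vanishes to this order. By Serre vanishing it lifts to a section $h$ on $X^S$.

Fix $\nu$ and $h$, and put $e=\lceil(\tau+1)/\nu\rceil$. Since $t_j\le\tau+1$,
\begin{equation}\label{eq:he}
h^e\in(x_j^{t_j}:j\in S)+I_{V_S}\qquad\text{at every }z\in T_S.
\end{equation}
If $N$ has level $\lambda$, then $N_i=N\otimes A^{-i}$ has level $\lambda+\delta+o(1)$ for $0\le i\le e$.

\emph{Multiplication by $h^e$ is surjective.} The sheaf $\OO_V/h\OO_V$ has a finite filtration by quotients of fixed twists of sheaves $\OO_{V'}$ with $\dim V'<\dim V$. Induction and right exactness give $W_\cT(\OO_V/h\OO_V;N_i)=0$. So each map $h:W_\cT(\OO_V;N_{i+1})\to W_\cT(\OO_V;N_i)$ is surjective. Hence so is $h^e:W_\cT(\OO_V;N_e)\to W_\cT(\OO_V;N)$.

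\emph{Multiplication by $h^e$ is zero.} Let $\cT'$ be $\cT$ without its members of type $S$, and put $\cK=\cJ_t(\cT')/\cJ_t(\cT)$. By induction $W_{\cT'}(\OO_V;N_e)=0$. So $W_\cT(\OO_V;N_e)$ is a quotient of $\HH^0(\OO_V\Lot\cK\otimes N_e)$.

The sheaf $\cK$ is supported over the finite set $T_S$. Over each point of $T_S$ it is annihilated by the $x_j^{t_j}$ with $j\in S$, while $I_{V_S}$ annihilates $\OO_V$. By \eqref{eq:he}, multiplication by $h^e$ is zero on $\OO_V\Lot\cK$. It is therefore zero on $W_\cT(\OO_V;N_e)$.

A surjective map that is zero has target zero.
\end{proof}

\subsection{Division by the equations of a subvariety}

Let $\cT$ be closed under nonempty intersections, and let $\cB$ be a family of disjoint subsets of $[D]$. Let $\cH_{t,s}$ and $\cF_{t,s}$ be the sheaves of the profile
\[
\Lambda_\Phi=\{\beta\in\Z_{\ge1}^S:\ |\beta_{S\cap B}|\le s\text{ for all }B\in\cB\}.
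\]

\begin{lemma}[Division]\label{lem:division}
Suppose that for each type $S$ of $\cT$ there is $B\in\cB$ with $V_{S\cap B}\ne X^{S\cap B}$. Then there is a constant $c$, independent of $t$, such that for $s\le\tau-c$ and $N$ of level $\theta+\kappa$ the map
\[
\HH^0(\OO_V\Lot\cF_{t,s}\otimes N)\longrightarrow\HH^0(\OO_V\Lot\cQ_t\otimes N)
\]
is zero.
\end{lemma}

\begin{proof}
For each type $S$ choose such a $B$. Choose a nonzero section $g_S$ of a multiple $A_S$ of $E$ on $X^{S\cap B}$ that vanishes on $V_{S\cap B}$. Let $\mu$ bound the multiplicities of these sections at all grid points. In the notation of Lemma~\ref{lem:flats}, we claim that
\begin{equation}\label{eq:division}
H^0(\cF^{\,r}_{t,s}\otimes N)\ \subseteq\ \sum_Sg_S\,H^0(\cQ_t\otimes N(-A_S))\qquad\text{if }s+r\mu\le\tau .
\end{equation}
The claim suffices. By \eqref{eq:exact} applied to $I_V$, the source of the map is a quotient of $H^0(\cF_{t,s}\otimes N)$, and each $g_S$ acts as zero on $\OO_V$. So $c=|\cT|\mu$ works.

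We prove \eqref{eq:division} by induction on $r$, the case $r=0$ being trivial. Let $\Phi_r$ have type $S$, and write its graded piece as $\cN_s\boxtimes\cJ_{t_J}(\partial\Phi_r)$. The module $\cN_s$ is a tensor product over the sets $S\cap B'$, $B'\in\cB$, and the remaining coordinates of $S$. The factor for the chosen $B$ is spanned by the monomials $x^{-\beta}$ with all $\beta_j\ge1$ and $|\beta|\le s$. The bounds $\beta_j\le t_j$ are automatic here, also with $s+\mu$ in place of $s$.

This factor is the dual of $R/\fm^{a}$, where $R$ is the local ring of $X^{S\cap B}$ at the relevant point and $a=s-|S\cap B|+1$; it is zero if $a\le0$. Let $\mu'\le\mu$ be the multiplicity of $g_S$ there. Multiplication by $g_S$ is injective from $R/\fm^a$ to $R/\fm^{a+\mu'}$, because the associated graded ring of $R$ is a domain. Dualising gives $\cN_s\subseteq g_S\,\cN_{s+\mu}$.

Now take $\varphi\in H^0(\cF^{\,r}_{t,s}\otimes N)$. Its image in the graded piece is $g_S$ times a section of the graded piece for $s+\mu$, twisted by $N(-A_S)$. That section lifts to some $\psi\in H^0(\cF^{\,r}_{t,s+\mu}\otimes N(-A_S))$, because $\cF^{\,r-1}_{t,s+\mu}\otimes N(-A_S)$ is acyclic. Then $\varphi-g_S\psi\in H^0(\cF^{\,r-1}_{t,s+\mu}\otimes N)$, and the induction hypothesis applies.
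\end{proof}

The hypothesis of the lemma passes from a type to every larger type. It therefore suffices to check it before intersections are added to $\cT$.

\section{Vanishing in every number of directions}\label{sec:all}

This section is set in the general regime. The following lemma is the source of the factor $2^{D-1}$.

\begin{lemma}[Doubling]\label{lem:doubling}
Let $0<\gamma<1$. Suppose that $\Van((1-\gamma)2^{1-m})$ holds in $m$ directions for all $1\le m<D$. Then there is $\epsilon>0$ such that the following holds for every $\epsilon$-sparse $\cT$ closed under nonempty intersections, and every large integer $a$. The sheaf $\cH_t(\cT,\Lambda)\otimes N$ is acyclic provided that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $t$ is balanced and all $t_j\ge a$;
\item $\deg N_j\ge-(1-\gamma)an_j$ for all $j$;
\item $\Lambda$ allows every $\beta$ with $|\beta|\le2^{D-1}a$.
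\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $D$, and for fixed $D$ on $|t|$. If $t=(a,\dots,a)$, then $\cH_t=\OO(tE)$, because $Da\le2^{D-1}a$. The factor degrees of $\OO(tE)\otimes N$ are at least $\gamma an_j$, so it is acyclic for large $a$.

Otherwise let $t_j>a$ be a largest entry. Then $t-e_j$ still satisfies (i). By Lemma~\ref{lem:slices}, it remains to show that each sheaf $\cH_{t'}(\cT_P,\Lambda^P)\otimes N$ on a hyperplane is acyclic. For $D=1$ the hyperplanes are points. For $D\ge2$ there are two cases.

If $t_j\le2^{D-2}a$, then $\Lambda^P$ allows every $\beta$ with $|\beta|\le2^{D-1}a-t_j$, and this bound is at least $2^{D-2}a$. The lemma in $D-1$ directions applies.

If $t_j>2^{D-2}a$, then $t'$ has scale at least $2^{D-2}a$, because $t$ is balanced. So the restriction of $N$ has level $(1-\gamma)2^{2-D}$. Then $\cJ_{t'}\otimes N$ is acyclic by hypothesis, and $(\cH_{t'}/\cJ_{t'})\otimes N$ is acyclic by Lemma~\ref{lem:flats}. Hence $\cH_{t'}\otimes N$ is acyclic, whatever the profile.
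\end{proof}

\begin{theorem}\label{thm:general}
In the general regime, $\Van(\theta)$ holds in $D\ge1$ directions for every scalar $\theta$ with $0<\theta<2^{1-D}$.
\end{theorem}

\begin{proof}
We use induction on $D$. Choose $\kappa>0$ with $\theta+3\kappa<2^{1-D}$. The induction hypothesis gives \eqref{eq:hyp}, and also the hypothesis of Lemma~\ref{lem:doubling} with $\gamma=\kappa$.

By Proposition~\ref{prop:local}, it suffices to treat a rich $V$ and a bundle $N$ of level $\theta+\kappa$. By \eqref{eq:proper}, Lemma~\ref{lem:division} applies with $\cB=\{[D]\}$ to the family obtained by adding intersections to $\cT$. Put
\[
a=\lceil(\theta+2\kappa)\tau\rceil,\qquad s=2^{D-1}a .
\]
Then $\tau-s\to\infty$, and $\deg N_j\ge-(1-\kappa)an_j$. Lemma~\ref{lem:doubling} gives $H^1(\cH_{t,s}\otimes N)=0$. So both maps in
\[
H^0(\cF_{t,s}\otimes N)\longrightarrow H^1(\cJ_t\otimes N)\longrightarrow W_\cT(\OO_V;N)
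\]
are surjective, the second by right exactness. The composite factors through the map of Lemma~\ref{lem:division}, so it is zero. Hence $W_\cT(\OO_V;N)=0$.
\end{proof}

\section{Vanishing over a fixed field}\label{sec:fixed}

\subsection{Hypersurfaces are not rich}

For every effective cycle $U$ of dimension $d\ge1$ on $X^S$,
\begin{equation}\label{eq:count}
\sum_{z\in E^S}\mult_zU\le E^d\cdot U .
\end{equation}
For an irreducible curve, this follows by intersecting with $E_j$ for a nonconstant coordinate $j$. Thus, on the blow-up of $X^S$ at $E^S$, the pullback of $E$ minus the exceptional divisor is nef. By Kleiman's theorem~\cite{Kle66}, its $d$th power has nonnegative degree on the strict transform of $U$. This is \eqref{eq:count}.

\begin{lemma}\label{lem:hyper}
Let the curves and the points $E_j$ be defined over $\F_q$. Let $r=|S|\ge3$, and let $T\subseteq E^S$ have at most $\epsilon n_j$ points on each $j$-line for all $j\in S$, where $\epsilon\le1$. Then every irreducible hypersurface $Z\subset X^S$ satisfies
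\[
\sum_{z\in T}\mult_zZ\le\sqrt{(q+1)\epsilon}\ (E^{r-1}\cdot Z).
\]
\end{lemma}

\begin{proof}
Take $S=[r]$. Let $d_j$ be the intersection number of $Z$ with a coordinate curve in direction $j$. Put $v=\prod_jn_j$ and $\Delta=\sum_jd_j/n_j$, so that $E^{r-1}\cdot Z=(r-1)!\,v\Delta$.

If some $d_j=0$, then $Z=Z_0\times X_j$. By \eqref{eq:count}, the sum is at most $\epsilon n_j(E^{r-2}\cdot Z_0)\le\epsilon(E^{r-1}\cdot Z)$. So assume that all $d_j>0$.

The class of $Z$ is nef on every coordinate plane $X_i\times X_j$. Indeed, let $\Sigma$ be an irreducible curve in that plane. Some translate of $\Sigma$ in the other coordinates is not contained in $Z$. Otherwise $Z$ would be a cylinder over $\Sigma$, and a third number $d_l$ would vanish.

Let $F$ be the $K$-morphism that acts on $X_1$ as its $q$-Frobenius endomorphism and on the other factors as the identity. It is bijective and fixes the grid pointwise. The divisor $Z'=F^*Z$ has irreducible support, and is also nef on the coordinate planes. Its degrees are $d'_1=qd_1$ and $d'_j=d_j$ for $j\ne1$. These are not proportional to the $d_j$, so $Z$ and $Z'$ meet properly.

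At grid points $\mult_zZ'\ge\mult_zZ$. Hence the cycle $Z\cdot Z'$ has multiplicity at least $(\mult_zZ)^2$ there~\cite[Section~12.4]{Ful98}.

On $X_i\times X_j$, the Hodge index theorem bounds the square of a class of degrees $(u,w)$ by $2uw$. Apply this to $Z+Z'$. As $Z$ and $Z'$ have nonnegative squares on the plane, their product there is at most
\[
(d_i+d_i')(d_j+d_j')\le2(q+1)d_id_j .
\]
Now \eqref{eq:count} gives
\[
\sum_{z\in E^S}(\mult_zZ)^2\le E^{r-2}\cdot Z\cdot Z'
\le(r-2)!\sum_{i<j}\frac{v}{n_in_j}\,2(q+1)d_id_j\le(r-2)!\,(q+1)v\Delta^2 .
\]
Since $|T|\le\epsilon v$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Vanishing on curves}

\begin{lemma}\label{lem:curves}
Let $\cT$ be $\epsilon$-sparse, let $\cG$ be a coherent sheaf with support of dimension at most one, and let $r_j\ge0$. For each irreducible curve $\Sigma$ in the support, let $J$ be its set of nonconstant coordinates, and assume one of the following:
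\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $\sum_{j\in J}r_j<1-\epsilon$;
\item $\cT$ consists of points, $|J|\ge2$, and $r_i+r_j<1$ for all distinct $i,j\in J$.
\end{enumerate}
Then $\HH^1(\cG\Lot\cJ_\alpha(\cT)\otimes N)=0$ whenever $\min_j\alpha_j$ is large and $\deg N_j\ge-r_j\alpha_jn_j$ for all $j$. The vector $\alpha$ need not be balanced.
\end{lemma}

\begin{proof}
By the dimension of the support, the group equals $H^1(\cG\otimes\cJ_\alpha\otimes N)$, and it is right exact in $\cG$. So we may take $\cG$ to be a fixed twist of $\OO_\Sigma$. It suffices to find a generically surjective map to $\OO_\Sigma\otimes\cJ_\alpha\otimes N$ from a sum of line bundles on $\Sigma$ whose degrees tend to infinity.

At the generic point of $\Sigma$, the sheaf $\cJ_\alpha$ is generated by monomials $x_I^{-\alpha}=\prod_{i\in I}x_i^{-\alpha_i}$. Here $I$ runs over the sets of constant coordinates, with values in the $E_i$, that contain the type of no member through $\Sigma$. Fix such an $I$. For $j\in J$ put $w_j=\alpha_j(E_j\cdot\Sigma)$, and let $w$ be the largest of these numbers. Then $N$ has degree at least $-\sum_{j\in J}r_jw_j$ on $\Sigma$.

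In case (a), choose $j$ with $w_j=w$. By sparsity, there is $E_j'\subseteq E_j$ of size at least $(1-\epsilon)n_j$ such that $x_I^{-\alpha}\OO(\alpha_jE_j')\subseteq\cJ_\alpha$ near $\Sigma$. After twisting by $N$, this bundle has degree at least $(1-\epsilon-\sum_{i\in J}r_i)w$ on $\Sigma$.

In case (b), choose distinct $i,j\in J$ with $w_i=w$ and $w_j$ smallest. A monomial without a pole in coordinate $j$ is polar along no point. So $x_I^{-\alpha}\OO(\sum_{l\in J\setminus\{j\}}\alpha_lE_l)\subseteq\cJ_\alpha$ near $\Sigma$. After twisting by $N$, its degree on $\Sigma$ is at least
\[
\sum_{l\in J\setminus\{j\}}(1-r_l)w_l-r_jw_j\ge(1-r_i-r_j)w .
\]
In both cases the degree tends to infinity with $\min_j\alpha_j$.
\end{proof}

\subsection{At most four directions}

\begin{theorem}\label{thm:fixed}
In the $\F_q$ regime, $\Van(\theta)$ holds whenever $1\le D\le4$, all $\theta_j>0$, and $\sum_j\theta_j<1$. For $D\le2$ its constant is independent of $q$.
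\end{theorem}

\begin{proof}
We use induction on $D$. Choose $\kappa>0$ with $\sum_j(\theta_j+3\kappa)<1$, so that \eqref{eq:hyp} holds. Take $\epsilon<\kappa$ small enough for \eqref{eq:hyp} and \eqref{eq:proper}. If $D\ge3$, require also $(q+1)\epsilon<(\delta/D)^{2D}$. This is the only place where $\epsilon$ depends on $q$.

By Proposition~\ref{prop:local}, it suffices to show that $W_\cT(\OO_V;N)=0$ for $V$ rich and $N$ of level $\theta+\kappa$. Put $\lambda_j=\theta_j+2\kappa$. Then $\sum\lambda_j<1$ and
\begin{equation}\label{eq:lambda}
\deg N_j\ge-(1-\kappa)\lambda_jQn_j .
\end{equation}

\emph{Step 1: easy cases.} If $\dim V\le1$, apply Lemma~\ref{lem:curves}(a) with $\alpha=t$.

Suppose that a coordinate $j$ belongs to no type. Then $\cJ_t$ is the box product of $\OO(QE_j)$ with a sheaf of the same kind in $D-1$ directions. So $\cJ_t\otimes N$ is acyclic, and we conclude by right exactness.

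Suppose that $V$ lies in a hyperplane $H=\{z_j=P\}$ with $P\in X_j(K)$. By right exactness it suffices to show that $W_\cT(\OO_H;N)=H^1(\cJ_t|_H\otimes N)$ vanishes. Let $\cJ'$ be the sheaf on $H$ defined by the members whose type omits $j$. If $P\notin E_j$, then $\cJ_t|_H=\cJ'$. If $P\in E_j$, let $\cJ''\subseteq\cJ'$ be the sheaf defined by all traces on $H$, read as zero if $H\in\cT$. The monomials with $\beta_j=0$ and with $\beta_j=Q$ then exhibit $\cJ_t|_H$ as an extension of $\cJ''$ by $\cJ'/\cJ''$. Both $\cJ'\otimes N$ and $\cJ''\otimes N$ are acyclic by \eqref{eq:hyp}, so $H^1$ vanishes.

\emph{Step 2: the remaining subvarieties.} We may now assume that $\dim V\ge2$, that no coordinate is constant on $V$, and that every coordinate belongs to a type. Call $i$ and $j$ \emph{parallel} if $V_{\{i,j\}}$ is a curve. This is an equivalence relation, and $\dim V$ is at most the number of classes.

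By \eqref{eq:proper} and Lemma~\ref{lem:hyper}, no type has size one. A type of size two or three lies in a single class. If a type has size four, then $\dim V\le2$. If none does, every class has at least two elements. In either case it follows that $D=4$ and that $V$ is a surface.

\emph{Step 3: lowering the pole orders.} We choose a vector $\alpha$ with $\lambda_jQ\le\alpha_j\le Q$, and pass from $t$ to $\alpha$ by unit steps, lowering the coordinates in a stated order. By Lemma~\ref{lem:slices}, a step in direction $j$ changes $\cJ$ by sheaves on the hyperplanes $H_P$. Since $V\not\subseteq H_P$, their contribution to $\HH^1(\OO_V\Lot\cJ\otimes N)$ is computed on the curves $V\cap H_P$.

At the current vector $\alpha'$ put $\varrho_i=\lambda_iQ/\alpha'_i\le1$. By \eqref{eq:lambda} and Lemma~\ref{lem:curves}, this contribution vanishes in either of two situations:
\begin{itemize}[itemsep=1pt]
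\item on each component of $V\cap H_P$, the $\varrho_i$ of the nonconstant coordinates sum to at most one;
\item $\cT$ consists of points, and $\varrho_i+\varrho_l\le1$ for all distinct $i,l\ne j$.
\end{itemize}
In each case below, finitely many fixed upper bounds for the $\varrho_i$ verify one of these at all steps. So one large $Q$ serves for every step, and $\HH^1(\OO_V\Lot\cJ_\alpha\otimes N)$ maps onto $W_\cT(\OO_V;N)$.

The factor degrees of $\OO(\alpha E)\otimes N$ are at least $\kappa Qn_j$, so this bundle has no $H^1$ on $V$ for large $Q$. Hence $\HH^0(\OO_V\Lot\cQ_\alpha\otimes N)$ maps onto $W_\cT(\OO_V;N)$. It remains to show that
\begin{equation}\label{eq:final}
\HH^0(\OO_V\Lot\cQ_\alpha\otimes N)\longrightarrow\HH^0(\OO_V\Lot\cQ_t\otimes N)\quad\text{is zero.}
\end{equation}

\emph{Case 1: exactly one class $B$ has more than one element.} Lower $\alpha_j$ to $\lceil\lambda_jQ\rceil$ for $j\in B$, and keep $\alpha_j=Q$ otherwise. On each curve that occurs, all coordinates in $B$ are constant, and the others have $\varrho_i=\lambda_i$.

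Every type meets $B$ in at least two elements. So Lemma~\ref{lem:division} applies, after adding intersections, with $\cB=\{B\}$ and $s=\sum_{j\in B}\alpha_j$. The map $\cQ_\alpha\to\cQ_t$ factors through $\cF_{t,s}$, and $Q-s\to\infty$. This gives \eqref{eq:final}.

\emph{Case 2: the classes are two pairs.} Label them $\{1,2\}$ and $\{3,4\}$, with $\lambda_1+\lambda_2<\frac12$. First lower $\alpha_j$ to $\lceil2\lambda_jQ\rceil$ for $j=1,2$. In these steps only coordinates $3,4$ vary on the curves, and they have $\varrho_i=\lambda_i$. Then lower $\alpha_j$ to $\lceil\lambda_jQ\rceil$ for $j=3,4$. Now only coordinates $1,2$ vary, and they have $\varrho_i\le\frac12$.

Every type contains one of the pairs. So Lemma~\ref{lem:division}, with $\cB=\{\{1,2\},\{3,4\}\}$ and $s=\max(\alpha_1+\alpha_2,\alpha_3+\alpha_4)$, gives \eqref{eq:final} as before.

\emph{Case 3: no two coordinates are parallel.} Then $\cT$ consists of points. Let $\lambda_1$ be the largest of the $\lambda_j$, and put $b=\min(\frac12,1-\lambda_1)$. Note that $\lambda_j<b$ for $j\ge2$. First lower $\alpha_j$ to $\lceil\lambda_jQ/b\rceil$ for $j=2,3,4$. Then lower $\alpha_1$ to $\lceil\lambda_1Q\rceil$. The pairwise condition holds throughout, since $2b\le1$ and $\lambda_1+b\le1$. Moreover,
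\[
\lim_{Q\to\infty}|\alpha|/Q<\lambda_1+(1-\lambda_1)/b<2 .
\]

At a point $z$ of $\cT$ on $V$, let $(R,\fm)$ be the two-dimensional local ring of $V$. The map \eqref{eq:final} is the direct sum of the maps
\[
R/(x_1^{\alpha_1},\dots,x_4^{\alpha_4})\longrightarrow R/(x_1^Q,\dots,x_4^Q)
\]
given by multiplication by $\prod_jx_j^{Q-\alpha_j}\in\fm^{4Q-|\alpha|}$. Two general linear combinations $l_1,l_2$ of the $x_j$ form a reduction of $\fm$~\cite{NR54}. So for a constant $c$,
\[
\fm^{2Q+c}\subseteq(l_1,l_2)^{2Q}\subseteq(l_1^Q,l_2^Q)\subseteq(x_1^Q,\dots,x_4^Q).
\]
The last inclusion holds because $Q$ is a power of the characteristic. For large $Q$ we have $4Q-|\alpha|\ge2Q+c$, and \eqref{eq:final} follows.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Enlarge $\theta$ slightly, keeping the strict inequality in the hypothesis. Theorem~\ref{thm:general}, respectively Theorem~\ref{thm:fixed}, gives the vanishing statement for every subtuple. Proposition~\ref{prop:criterion} and Lemma~\ref{lem:inner}(a) then give expansion, with a constant depending only on $D$ and $\epsilon$. The last assertion of Theorem~\ref{thm:A} follows from Proposition~\ref{prop:additive} as $q\to\infty$.
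\end{proof}

We use the following facts about explicit towers. Over $\F_{\ell^2}$, the tower of~\cite{GS95} has genus-to-point ratio tending to $1/(\ell-1)$. The same limit holds for the evaluation sets of sizes $(\ell^2-1)\ell^{i-1}$ used in~\cite{DH26}. Over $\F_{p^{2e+1}}$ with $e\ge1$, the tower of~\cite{BBGS15} has point-to-genus ratio asymptotically at least the harmonic mean of $p^e-1$ and $p^{e+1}-1$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A line not contained in the set $M$ of Proposition~\ref{prop:diagonal} meets it in $D-1$ points. So $M$ is $\frac{D-1}{n}$-closed, and Lemma~\ref{lem:inner}(c) gives the first assertion.

Now let $\sum\theta_j>1$. Scale $\theta$ down to a vector $\theta'$ with $\sum_j\theta_j'>1$ and $\sum_{j\ge3}\theta_j'<1$. Take $\ell$ so large that $\beta=1/(\ell-1)$ satisfies $2\beta<\min_j\theta'_j$ and $1+2D\beta<\sum_j\theta_j'$. On all high floors of the tower over $\F_{\ell^2}$, the one-point codes of degrees $\lfloor\theta_j'n\rfloor$ satisfy the hypotheses. Their expansion therefore tends to zero.
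\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
(a) The positive statements are cases of Theorem~\ref{thm:B}. The genus ratio tends to $\frac1{26}$. So Theorem~\ref{thm:C} applies on high floors when $\theta<1$ and $3\theta>1+\frac6{26}$, that is, when $\frac{16}{39}<\theta<1$.

(b) Suppose that the genus ratio is asymptotically at most $\beta$ and that $2\beta<\theta<1$. One-point codes of degree ratio $\theta$ then have, asymptotically, rate at least $\theta-\beta$, relative distance at least $1-\theta$, and relative dual distance at least $\theta-2\beta$~\cite[Section~2.2]{Sti09}. If $\ell>2^D+1$, we can choose $2/(\ell-1)<\theta<2^{1-D}$ and apply Theorem~\ref{thm:A}.

For $D=3$, Theorem~\ref{thm:B} needs only $\beta<\frac16$. This holds for $q=\ell^2$ with $\ell\ge8$. For $q=p^{2e+1}$, the harmonic mean exceeds $6$ when $e=1$ and $p\ge5$, when $e=2$ and $p\ge3$, and when $e\ge3$. These cases include all non-prime $q\ge64$.
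\end{proof}

\begin{remark}[Boundaries]
The obstruction of Proposition~\ref{prop:additive} needs a growing field, while that of Proposition~\ref{prop:diagonal} persists over a fixed one. Theorem~\ref{thm:B} shows that, for $D\le4$, a fixed field admits no obstruction with $\sum\theta_j<1$. We do not know whether this remains true for $D\ge5$. Lemma~\ref{lem:hyper} controls only hypersurfaces, and from five directions on it leaves rich subvarieties of dimension at least three to be treated. In particular, five copies of the codes of degree ratio $\frac15$ from~\cite{DH26} lie at the boundary of the sum condition, and their expansion is not decided here.
\end{remark}

\end{document}
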